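\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\Ein{\mathcal{E}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Closed critical curves of the conformal strain]{Closed critical curves of the conformal strain functional on compact Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dzhalilov, Musso and Nicolodi proved that the conformal strain functional of the
$(1+2)$-Einstein universe has infinitely many inequivalent closed critical curves.
We extend this to spacetimes that are not conformally flat. On every compact
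manifold of dimension at least three, the conclusion holds for a $C^\infty$-open and
$C^2$-dense set of Lorentzian metrics. Among the metrics invariant under a timelike
circle action, it holds on a $C^\infty$-open and $C^\infty$-dense set, which contains the
Einstein universe. In dimension three these results are sharp: $C^2$ cannot be replaced by $C^3$,
and there are no closed critical curves on flat tori or on certain arbitrarily small
deformations of the Einstein universe.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The conformal arclength defines the simplest conformally invariant variational problem for
curves. In M\"obius 3-space, its closed critical curves were classified by Musso and Nicolodi
\cite{MN}. For timelike curves it is called the \emph{conformal strain}. Dzhalilov, Musso and
Nicolodi proved that in the Einstein universe $\Ein^{1,2}$ its closed critical curves form a
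countably infinite set of conformal equivalence classes \cite[Theorem 11]{DMN}. Timelike critical
curves in the Einstein universes of higher dimension were then studied in \cite{EM,EMN}, and
the closed spacelike ones in $\Ein^{1,2}$ have recently been classified by Musso \cite{Mu}.
These works use the conformal group to integrate the Euler--Lagrange equations.
The functional itself is defined on every conformal manifold \cite{Fi,SZ}, but we know of
no earlier result on the number of its closed critical curves outside the conformally flat case.

\vskip0.1cm

Our aim is to find out how far the theorem of \cite{DMN} survives without conformal flatness
and integrability. Throughout, $M$ is a compact connected manifold without boundary, of dimension
$d+1\ge3$, and metrics are smooth. As in \cite{DMN}, critical curves are timelike and have no
conformal vertices. The total strain of a closed curve is computed over its minimal period. Let
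$\mathcal I$ be the set of Lorentzian metrics on $M$ that have closed critical curves of
arbitrarily large total strain. The total strain is a conformal invariant, so \emph{every metric in
$\mathcal I$ has infinitely many conformally inequivalent closed critical curves}.

Given an effective circle action $\phi$ on $M$, let $\mathcal G_\phi$ be the space of invariant
Lorentzian metrics for which its generator is timelike. The model is
$\Ein^{1,d}=(S^1\times S^d,g_e)$, where $g_e=-dt^2+g_{S^d}$ and $\phi$ rotates the first factor.

\begin{thmx}\label{t:A}
In the $C^\infty$ topology, the interior of $\mathcal I\cap\mathcal G_\phi$ relative to
$\mathcal G_\phi$ is dense in $\mathcal G_\phi$. For the model action on $S^1\times S^d$, this interior
contains $g_e$.
\end{thmx}

The next result requires no symmetry.

\begin{thmx}\label{t:B}
Let $\mathcal U$ be the $C^\infty$-interior of $\mathcal I$ in the space of all Lorentzian metrics on $M$.
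Then $\mathcal U$ is dense in the $C^2$ topology. Its $C^\infty$-closure contains every metric that
admits a timelike conformal vector field.
\end{thmx}

One would like to have the conclusion for all stationary metrics, for all metrics near $g_e$,
or for a $C^\infty$-dense set of metrics. Each of these statements is false.

\begin{thmx}\label{t:C}
There is no closed critical curve for
\begin{enumerate}
\item the quotient of Minkowski 3-space by a lattice of translations;
\item the metrics $g_\epsilon$, $0<\epsilon<\epsilon_0$, of a certain real-analytic family of conformally flat
metrics on $S^1\times S^2$ which reduces to $g_e$ at $\epsilon=0$;
\item the metrics in a certain nonempty $C^3$-open set of Lorentzian metrics on $S^1\times S^2$.
\end{enumerate}
\end{thmx}

Section \ref{s:curves} sets up the functional on a Lorentzian manifold. It also shows how to add a
prescribed potential to the Lagrangian by changing the metric near a curve (Lemma \ref{l:pot}).

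Section \ref{s:stat} proves Theorem \ref{t:A}. The main observation is that the Legendre
form of the functional is indefinite, which forces an orbit of \emph{maximal} strain to have an
oscillating Jacobi field. Closed critical curves then arise by a variational bifurcation
argument of the kind used for the Lyapunov center theorem.

Section \ref{s:twist} proves Theorem \ref{t:B} by means of the Birkhoff--Lewis theorem \cite{Mo}. The
scheme is that of Klingenberg and Takens \cite{KT} for geodesics. Perturbations of return maps by
potentials were developed for Tonelli systems in \cite{RR,CM}. Our Lagrangian is of third order
and is not convex, so we give a direct proof.

Sections \ref{s:flat} and \ref{s:open} prove Theorem \ref{t:C}. We do not know whether part (3) has an
analogue in higher dimensions, or whether every stationary metric on $S^1\times S^2$ belongs to $\mathcal I$.

\section{Timelike curves in a conformal Lorentzian manifold}\label{s:curves}

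\subsection{The infinitesimal strain}
Let $g$ have signature $(-,+,\dots,+)$ and Schouten tensor
$P=\frac1{d-1}(\mathrm{Ric}-\frac{\mathrm{scal}}{2d}g)$. For a timelike curve $\gamma$ with proper time
$\tau$, unit tangent $U$ and acceleration $a=\nabla_UU$, put
\[
 \kappa=(\nabla_Ua+PU)^\perp,\qquad h=P(U,U)-\tfrac12|a|^2,
\]
where $\perp$ denotes the normal component. If $\hat g=e^{2f}g$, then
$\hat P=P-\nabla df+df\otimes df-\frac12g(df,df)g$. It follows that
\begin{equation}\label{change}
 \hat a=e^{-2f}\big(a+(\nabla f)^\perp\big),\qquad \hat\kappa=e^{-3f}\kappa,\qquad
 \hat h=e^{-2f}\big(h-f_{\tau\tau}+\tfrac12f_\tau^2\big).
\end{equation}

\begin{defn}
The conformally invariant form $\sigma_\gamma=|\kappa|^{1/2}d\tau$ is the \emph{infinitesimal strain}.
The curve is \emph{generic} if $\kappa$ never vanishes. It is \emph{critical} if it is generic and
$\int\sigma_\gamma$ is stationary under compactly supported variations.
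\end{defn}

Let $s$ be any parameter on $\gamma$. By \eqref{change}, the conformal class contains, locally, a metric for
which $\gamma$ is a geodesic with proper time $s$. We call it \emph{adapted} to $s$.
We record normal vectors by their components in a parallel orthonormal frame of the normal bundle.
After rescaling, such a frame is parallel for every conformal metric. Let primes denote $d/ds$, and
put $\xi=e^\chi=d\tau/ds$. The values of $\kappa$ and $h$ in an adapted metric are
\begin{equation}\label{repar}
 \kappa_s=\xi^2\kappa,\qquad h_s=\xi^2h+\chi''-\tfrac12\chi'^2
 =\xi^2h+\xi\xi_{\tau\tau}-\tfrac12\xi_\tau^2 .
\end{equation}

\subsection{Development and the Euler--Lagrange equation}
The standard tractor bundle \cite{BEG} is the sum of $(TM,g)$ and an orthogonal plane spanned by null
vectors $E_0,E_4$ with $\langle E_0,E_4\rangle=-1$. It has the conformally invariant metric connection
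\[
 \widetilde\nabla_YE_0=Y,\qquad \widetilde\nabla_YZ=\nabla_YZ-P(Y,Z)E_0+g(Y,Z)E_4,\qquad
 \widetilde\nabla_YE_4=-PY .
\]
Parallel transport along $\gamma$ identifies the fibers with $\R^{2,d+1}$. The ray of $E_0$ then
describes a curve $\hat\gamma$ in $\Ein^{1,d}$, the \emph{development} of $\gamma$. The tangent spaces of
$M$ along $\gamma$ and of $\Ein^{1,d}$ along $\hat\gamma$ are conformally identified, since both equal
$\mathrm{Hom}(\R E_0,E_0^\perp/\R E_0)$. In an adapted metric, for a parallel normal field $Z$, we have
\begin{equation}\label{frenet}
 E_0'=U,\quad U'=-h_sE_0-E_4,\quad E_4'=h_sU-\kappa_s,\quad Z'=-\langle\kappa_s,Z\rangle E_0 .
\end{equation}
Thus $\gamma$ and $\hat\gamma$ have the same $h_s$, $\kappa_s$ and normal connection.

If $d=2$ and $ds=\sigma_\gamma$, complete $M_0=E_0$, $M_1=U$, $M_2=-\kappa_s$, $M_4=E_4$ by a unit normal $M_3$.
Writing $h$ for $h_s$, the equations \eqref{frenet} become
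\begin{equation}\label{can}
\begin{gathered}
 M_0'=M_1,\qquad M_1'=-hM_0-M_4,\qquad M_2'=M_0+kM_3,\\ M_3'=-kM_2,\qquad M_4'=hM_1+M_2 .
\end{gathered}
\end{equation}
This is the canonical frame of \cite[Theorem 3]{DMN}. Hence, on $\Ein^{1,2}$, our functional is the one
studied there, and $k,h$ are the conformal curvatures.

\begin{prop}\label{p:EL}
Let $d=2$, and let $C(X,Y,Z)=(\nabla_XP)(Y,Z)-(\nabla_YP)(X,Z)$ be the Cotton tensor. In a metric
adapted to $s$, put $\Lambda=|\kappa_s|^{-3/2}\kappa_s$. A generic curve is critical if and only if
\begin{equation}\label{EL}
 \langle\Lambda'''+2h_s\Lambda'+h_s'\Lambda,Z\rangle=C(Z,U,\Lambda)
\end{equation}
for all normal vectors $Z$. Here primes refer to the normal connection.
\end{prop}

\begin{proof}
Since $a=0$, a variation with normal field $Z$ preserves the proper time to first order. It changes $U$ by
$Z'$ and $a$ by $Z''+R(Z,U)U=Z''+h_sZ-(PZ)^\perp$. The normal part of the variation of
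$(PU)^\perp=PU+P(U,U)U$ is $((\nabla_ZP)U+PZ')^\perp+h_sZ'$. Therefore
\[
 2\,\delta|\kappa_s|^{1/2}=\langle\Lambda,Z'''+2h_sZ'+h_s'Z\rangle+C(Z,U,\Lambda).
\]
Integration by parts gives the result.
\end{proof}

Recall that $C$ is conformally invariant in dimension three. If $C=0$ and $ds=\sigma_\gamma$, then
\eqref{EL} reduces to the equations of \cite[Theorem 10]{DMN},
\begin{equation}\label{ELflat}
 k''=k^3-2hk,\qquad h'=3kk'.
\end{equation}

\subsection{The Lagrangian and its perturbations}
In coordinates $(t,x)\in\R\times\R^d$, the strain of a timelike graph is
$L(t,x,\dot x,\ddot x,\dddot x)\,dt$. The vector $\kappa$ is an invertible affine function of $\dddot x$. Hence, on
generic jets, the Hessian $L_{33}$ of $L$ in $\dddot x$ has the signature of the Hessian of $|\kappa|^{1/2}$:
\begin{equation}\label{legendre}
 L_{33}\ \text{ has one negative and $d-1\ge1$ positive eigenvalues.}
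\end{equation}
In particular $L$ is regular. The Legendre--Ostrogradsky transformation turns the Euler--Lagrange
equation into a time-dependent Hamiltonian system on an open subset of $\R^{6d}$.

Near a given timelike curve $\gamma$ we use coordinates in which $\gamma=\{x=0\}$ and $g=-dt^2+|dx|^2$ along
$\gamma$. If $\gamma$ is generic, we also require $\partial_1=\kappa/|\kappa|$ along it, and we let $\mathrm O(d-1)$ act on
$x^2,\dots,x^d$. The symbol $O(j)$ denotes a function vanishing to order $j$ at
$(x,\dot x,\ddot x,\dddot x)=0$.

\begin{lemma}\label{l:pot}
Let $\gamma$ be generic. Let $V(t,x)$ be periodic in $t$ and a homogeneous polynomial of degree $j\ge1$
in $x$. For each small $r>0$ there is a symmetric tensor $g_V$, supported in $\{|x|<r\}$, such that
$g+g_V$ has Lagrangian $L+V+O(j+1)$. It depends linearly and continuously on $V$, and
$\|g_V\|_{C^2}\to0$ as $r\to0$. It is invariant under every map $(t,x)\mapsto(t+T,\rho x)$,
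$\rho\in\mathrm O(d-1)$, that preserves $V$.
\end{lemma}

\begin{proof}
Add $f\,(dt\otimes dx^1+dx^1\otimes dt)$ to $g$, where $f(t,x)$ is a homogeneous polynomial of degree $j+2$ in $x$.
The Christoffel symbols and their total $t$-derivatives change by $O(j+1)$, and so does $\nabla_Ua$.
The Ricci tensor changes by $O(j)$, and
\[
 \delta\mathrm{Ric}(\partial_t,\partial_1)=-\tfrac12\Delta'f+O(j+1),\qquad
 \Delta'=\partial_2^2+\dots+\partial_d^2 .
\]
Consequently
\[
 \delta L=-\frac{\Delta'f}{4(d-1)|\kappa_\gamma|^{1/2}}+O(j+1).
\]
Since $d\ge2$, the operator $\Delta'$ maps the homogeneous polynomials of degree $j+2$ onto those of degree
$j$. Use an $\mathrm O(d-1)$-equivariant right inverse to make the leading term equal to $V$. Then multiply $f$
by a fixed cutoff function of $|x|/r$. The resulting tensor has $C^2$ norm at most a constant times $r^j$.
\end{proof}

We refer to this operation as \emph{adding the potential $V$}. The same computation with
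$f=\epsilon(x^2)^2$ applies to any timelike $\gamma$, and shows that $\kappa_\gamma$ changes by a nonzero vector.

\section{Stationary spacetimes}\label{s:stat}

We write the circle action as $\phi_t$, $t\in\R/2\pi\Z$. Closed curves will be obtained from curves that
close up to the action.

\begin{lemma}\label{l:close}
Let $g\in\mathcal G_\phi$. Suppose that, for every $\theta$ in an open interval, there is a critical curve
with $\gamma_\theta(s+2\pi)=\phi_\theta\gamma_\theta(s)$. Suppose also that the arcs $\gamma_\theta|_{[0,2\pi]}$ lie in a
$C^3$-compact set of generic timelike arcs, none of which is contained in an orbit. Then $g\in\mathcal I$.
\end{lemma}

\begin{proof}
Let $\theta_i\in2\pi\Q$ tend to $\theta\notin2\pi\Q$. The curves $\gamma_{\theta_i}$ are closed, and a subsequence
converges to a curve $\gamma$ whose image is $\phi_\theta$-invariant. If their total strains were bounded,
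so would be their lengths in an auxiliary Riemannian metric, and $\gamma$ would be closed. Its image would
then be invariant under the whole circle. A connected union of orbits of finite total length is a single
orbit, which is excluded.
\end{proof}

We use the Lyapunov--Schmidt reduction in its variational form (cf.\ \cite[Chapter 2]{AM}). Let $x_0$ be a
periodic critical point of a regular Lagrangian depending on parameters, which will include the metric.
The Jacobi operator $\mathcal J:C^6\to C^0$ on periodic functions is Fredholm, and its range is the
$L^2$-orthogonal complement of its kernel $\mathcal N$. For nearby parameters and small $\zeta\in\mathcal N$, the implicit function
theorem gives a unique small $w\perp\mathcal N$ such that the Euler--Lagrange expression of $x_0+\zeta+w$ lies
in $\mathcal N$. The action of $x_0+\zeta+w$ is the \emph{reduced function} of $\zeta$. It depends continuously, with
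its derivatives, on the parameters, and its critical points give periodic critical curves.

\subsection{Orbits of maximal strain}
Near the orbit of $p\in M$ we use the coordinates $(t,x)\mapsto\phi_t(\exp_px)$, with $x$ normal to the orbit.
After multiplying $g$ by a constant, they are as in Lemma \ref{l:pot}. The Lagrangian of every invariant metric
is independent of $t$. The isotropy group of $p$ acts orthogonally on $x$ and fixes $\kappa$. So adding a
constant multiple of $|x|^2$ or $|x|^4$ preserves the invariance of the metric.

At a critical orbit, $\mathcal J$ has constant coefficients. We write
$\mathcal J(e^{i\omega t}\zeta)=e^{i\omega t}Q(\omega)\zeta$, where $Q(\omega)$ is a Hermitian matrix polynomial in $\omega\in\R$.

\begin{prop}\label{p:orbit}
For a dense set of $g\in\mathcal G_\phi$ there are a critical orbit and numbers $\omega_0>0$, $c\neq0$, such that
$Q(\omega)$ is invertible for $\omega=0$ and for $\omega>\omega_0$, the kernel $\mathcal N$ of $Q(\omega_0)$ is nonzero, and
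$\langle Q'(\omega_0)\zeta,\zeta\rangle=c|\zeta|^2$ on $\mathcal N$.
\end{prop}

\begin{proof}
Let $\upsilon(p)\,dt$ be the infinitesimal strain of the orbit of $p$. By the observation after Lemma \ref{l:pot},
applied to a free orbit, we may assume that $\upsilon\not\equiv0$. Take an orbit on which $\upsilon$ is maximal.
It is generic, and it is critical because $\upsilon=L(x,0,0,0)$. Moreover
\[
 Q(0)=\mathrm{Hess}\,\upsilon\le0,\qquad \omega^{-6}Q(\omega)\to L_{33}\quad(\omega\to\infty).
\]
By Rellich's theorem \cite[II.6]{Ka}, $Q$ has real-analytic eigenvalues $\lambda_1(\omega),\dots,\lambda_d(\omega)$
and real-analytic orthonormal eigenvectors. By \eqref{legendre}, all $|\lambda_j|$ tend to infinity, and at least
one $\lambda_j$ goes from a nonpositive value to $+\infty$.

Choose a small $b>0$ that is neither a critical value of some $\lambda_j$ nor a value at which two
distinct functions $\lambda_j$ meet. Only countably many $b$ are excluded. Adding $-\frac b2|x|^2$ replaces $Q$
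by $Q-b$. The largest $\omega_0$ at which some $\lambda_j$ equals $b$ has the required properties.
\end{proof}

\begin{proof}[Proof of the density statement in Theorem \ref{t:A}]
Start from a metric as in Proposition \ref{p:orbit}. On $2\pi$-periodic functions consider
\[
 \frac1{2\pi}\int_0^{2\pi}L(x,\omega x',\omega^2x'',\omega^3x''')\,ds .
\]
At $\omega=\omega_0$, $x=0$, the kernel of the Jacobi operator consists of the functions $\mathrm{Re}(\zeta e^{is})$,
$\zeta\in\mathcal N$. The reduced function $F(\omega,\zeta)$ is invariant under $\zeta\mapsto e^{is}\zeta$, so it is even in $\zeta$.
Give $\zeta$ weight one and $\omega-\omega_0$ weight two. Up to terms of weight at least six,
\[
 F(\omega,\zeta)-F(\omega,0)=\tfrac c4(\omega-\omega_0)|\zeta|^2+F_4(\zeta),
\]
where $F_4$ is a quartic form. Adding $\mu|x|^4$ changes $F_4$ by $\mu$ times the mean of
$|\mathrm{Re}(\zeta e^{is})|^4$. After an arbitrarily small invariant perturbation we thus have $F_4\not\equiv0$.
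We show that the resulting metric $g$ is an interior point of $\mathcal I\cap\mathcal G_\phi$.

Changing the signs of $F$ and $c$ if necessary, assume that $m=\max_{|\zeta|=1}F_4>0$. Put
$\omega_\epsilon=\omega_0-4\epsilon^2/c$. As $\epsilon\to0$,
\[
 \epsilon^{-4}\big(F(\omega_\epsilon,\epsilon\zeta)-F(\omega_\epsilon,0)\big)\longrightarrow
 F_*(\zeta)=-|\zeta|^2+F_4(\zeta)
\]
in $C^2$ on bounded sets. Let $\Sigma=\{|\zeta|=1,\ F_4\ge m/2\}$. On the ray through $\zeta\in\Sigma$, the function
$F_*$ has a nondegenerate minimum, with value $-1/(4F_4(\zeta))$. As a function on $\Sigma$, this value has maximum
$-1/(4m)$ and equals $-1/(2m)$ on the boundary. For any function $C^2$-close to $F_*$ the radial minima
persist, and the largest of them lies over an interior point of $\Sigma$. It is therefore a critical point, and it lies
in a fixed compact subset of $\mathcal N\setminus\{0\}$.

Fix a small $\epsilon$. For all invariant metrics near $g$ and all $\omega$ near $\omega_\epsilon$, we obtain a periodic
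solution $x$ in a compact family of nonconstant functions. Lemma \ref{l:close} applies to the curves
$s\mapsto(s/\omega,x(s))$, with $\theta=2\pi/\omega$.
\end{proof}

\subsection{The Einstein universe}
The next result completes the proof of Theorem \ref{t:A}.

\begin{prop}\label{p:ein}
Every invariant metric on $S^1\times S^d$ sufficiently close to $g_e$ belongs to $\mathcal I$.
\end{prop}

\begin{proof}
For $g_e$ we have $P=\frac12(dt^2+g_{S^d})$. Let $\gamma(t)=(t,x(t))$, where $x$ runs along a great circle with speed
$v\in(0,1)$. Then $\kappa=(PU)^\perp\ne0$. By symmetry, the Euler--Lagrange expression of $x$ is a constant
multiple of $\dot x$. The constant is zero, because rotations preserve the strain. So $\gamma$ is critical.

Again by symmetry, $\mathcal J$ splits into scalar operators of order six with constant coefficients. One acts on the
component along the great circle, and $d-1$ equal ones act on the normal components. A curve in
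$S^1\times S^2\subset S^1\times S^d$ has the same $\kappa$ in both spaces, so we may compute them for $d=2$.

The conformal vector fields give tangential solutions with frequencies $0$, $\pm(1+v)$, $\pm(1-v)$, and changing $v$
gives the solution $t$. They also give normal solutions with frequencies $\pm1$, $\pm v$. Finally, the
small solutions $k$ of \eqref{ELflat} deform $\gamma$ through critical curves. Since
$2P(\dot\gamma,\dot\gamma)=1+v^2$, the variation of $k$ satisfies $\ddot k+(1+v^2)k=0$. It is obtained from the
normal component by an operator with constant coefficients. So $\pm\sqrt{1+v^2}$ are the remaining normal frequencies.

Take $v=2/3$. The only frequencies in $v\Z$ are the tangential frequency $0$ and the normal frequencies $\pm v$.
The kernel of $\mathcal J$ on loops of period $3\pi$ therefore has dimension $2d-1$. This is the dimension of the
compact manifold $\mathcal Z$ of great circles parametrized with speed $v$. Carry out the reduction in the $L^2$-normal
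directions to $\mathcal Z$, with the period $\theta$ and the invariant metric as parameters. For $\theta$ near $3\pi$ and
metrics near $g_e$, this gives a reduced function on $\mathcal Z$. A maximum point of it yields a critical curve near
$\mathcal Z$, and Lemma \ref{l:close} applies.
\end{proof}

\begin{remark}
For $g_e$ itself this proof yields closed timelike geodesics, whereas the curves constructed in \cite{DMN} have
nonconstant conformal curvatures.
\end{remark}

\section{Critical curves of twist type}\label{s:twist}

A tubular neighborhood of a simple closed generic curve $\gamma$ is the quotient of a coordinate domain as in
Lemma \ref{l:pot} by a map $(t,x)\mapsto(t+T,\rho x)$, where $\rho\in\mathrm O(d-1)$ has finite order. If $\gamma$ is critical,
the Hamiltonian flow defines a symplectic return map $\mathcal P$ of $(\R^{6d},0)$. Let
$\lambda_1^{\pm1},\dots,\lambda_{3d}^{\pm1}$ be the eigenvalues of $d\mathcal P(0)$, the \emph{multipliers}. We call $\gamma$
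\emph{nonresonant} if
\[
 \textstyle\prod_j\lambda_j^{k_j}\ne1\qquad\text{for all }k\in\Z^{3d}\text{ with }1\le\sum_j|k_j|\le4 .
\]
The product of all the numbers $\prod_j\lambda_j^{k_j}-1$ is a nonzero polynomial function on the symplectic group. So
nonresonance is the nonvanishing of a polynomial.

Suppose that $\gamma$ is nonresonant and has exactly $2m>0$ multipliers on the unit circle. The center manifold of
$\mathcal P$ is symplectic, and can be taken of any finite differentiability class. On it, $\mathcal P$ has the Birkhoff
normal form
\begin{equation}\label{BNF}
 z_j\longmapsto z_j\exp i\Big(\alpha_j+\sum_{l=1}^m\beta_{jl}|z_l|^2\Big)+o(|z|^3),\qquad z\in\mathbb C^m .
\end{equation}
The Birkhoff--Lewis theorem, in the form proved by Moser \cite{Mo}, states that if $\det\beta\ne0$, then every
neighborhood of $0$ contains a periodic orbit different from $0$.

\begin{defn}
The curve $\gamma$ is of \emph{twist type} if it is nonresonant, $m>0$, and all principal minors of $\beta$ are nonzero.
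\end{defn}

\begin{prop}\label{p:twist}
A metric with a simple closed critical curve of twist type belongs to $\mathcal U$.
\end{prop}

\begin{proof}
The fixed point is nondegenerate, so it persists for nearby metrics. Simple multipliers on the unit circle stay
there, and the other conditions are open conditions on the 3-jet of $\mathcal P$. It is thus enough to show that
the metric belongs to $\mathcal I$.

Suppose that nonzero fixed points $z$ of some iterate of \eqref{BNF} tend to $0$, with $z/|z|\to\zeta$. Then
$\sum_l\beta_{jl}|\zeta_l|^2=0$ whenever $\zeta_j\ne0$, so a principal minor of $\beta$ vanishes. Hence the minimal
periods of the Birkhoff--Lewis orbits tend to infinity as these orbits approach $0$. An orbit of minimal period $N$
close to $0$ is a closed critical curve with total strain at least $\frac N2\int_\gamma\sigma_\gamma$.
\end{proof}

\begin{prop}\label{p:make}
Every simple closed critical curve can be made of twist type by adding a quadratic and a quartic potential.
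If it has a multiplier on the unit circle, these potentials can be taken arbitrarily $C^\infty$-small.
\end{prop}

\begin{proof}
Adding a potential $V$ of degree $j\ge2$ changes the Hamiltonian by $-V$, up to terms of order $j+1$ at the given
solution. We proceed in three steps.

\vskip0.1cm
\noindent{\bf Step 1: nonresonance.}
Let $\mathcal B$ be any open neighborhood of $0$ in the space of symmetric matrix functions with compact support in $(0,T)$.
For $B\in\mathcal B$, add $\frac12\langle Bx,x\rangle$. Let $W$ be the phase space at $t=0$, and let $x_z$ be the Jacobi field with initial datum
$z\in W$. For $\ell\in(\R^d)^*$ define $f^B_{t,\ell}\in W^*$ by $f^B_{t,\ell}(z)=\ell(x_z(t))$. We identify
$\mathfrak{sp}(W)$ with the space of quadratic forms on $W$. By variation of constants, the left logarithmic derivative of the
fundamental solution at time $t'$, in the direction $\delta B=\psi(t)\,\ell\otimes\ell$, is
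\begin{equation}\label{duhamel}
 -\frac12\int_0^{t'}\psi(t)\,(f^B_{t,\ell})^2\,dt .
\end{equation}
Choose $B\in\mathcal B$ and $t_0<T$ so that
$\mathfrak s=\mathrm{span}\{(f^B_{t,\ell})^2:\ 0<t<t_0,\ \ell\in(\R^d)^*\}$
has the largest possible dimension. Then $(f^{B'}_{t',\ell'})^2\in\mathfrak s$ for all $t'<T$, all $\ell'$, and all $B'\in\mathcal B$ that agree with $B$ on
$(0,t_0)$. Differentiate this relation with respect to $B'$, taking $\psi$ concentrated near a point $t\in(t_0,t')$. By \eqref{duhamel},
\[
 \{f,f'\}\,ff'\in\mathfrak s\qquad\text{for }f=f^B_{t,\ell},\quad f'=f^B_{t',\ell'},
\]
where $\{\,,\}$ is the Poisson bracket.

A Jacobi field that vanishes on an interval is zero. So a finite union of proper subspaces of $W^*$ contains
$f^B_{t,\ell}$ only for a nowhere dense set of pairs $(t,\ell)$. We can therefore choose, inductively and at increasing times in
$(t_0,T)$, a basis $f_1,\dots,f_{6d}$ of such forms with $\{f_i,f_j\}\ne0$ for $i\ne j$. All the products $f_if_j$ lie in
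$\mathfrak s$, so $\mathfrak s=\mathfrak{sp}(W)$. By \eqref{duhamel}, the map $B\mapsto d\mathcal P(0)$ is a submersion at $B$. Hence
$\gamma$ is nonresonant for some $B\in\mathcal B$, which we now fix.

\vskip0.1cm
\noindent{\bf Step 2: a multiplier on the unit circle.}
The operator $\mathcal J+B$ has periodic coefficients and is self-adjoint on $L^2(\R,\mathbb C^d)$. By Floquet theory, its
spectrum consists of those $b$ for which $\mathcal J+B-b$ has a multiplier on the unit circle. It has no $L^2$
eigenfunctions, so its spectrum has no isolated points. The monodromy is analytic in $b$ and nonresonant for $b=0$. It is therefore
resonant only for a discrete set of $b$. Choose $b$ in the spectrum and outside this set, and add $-\frac b2|x|^2$.
If $0$ is in the spectrum of $\mathcal J$, then the spectrum of $\mathcal J+B$ meets $[-\|B\|_\infty,\|B\|_\infty]$. In that case $B$ and $b$ can both be taken
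arbitrarily small.

\vskip0.1cm
\noindent{\bf Step 3: the twist.}
Add $\mu\,\psi(t)\ell(x)^4$, with $\psi$ supported in $(0,T)$. The 2-jet of $\mathcal P$ does not change. Its 3-jet is
composed with the time-one flow of the Hamiltonian $-\mu\int\psi f_{t,\ell}^4\,dt$. Thus $\beta$ becomes $\beta+\mu\beta_1$. Up to a nonzero
factor, $\beta_1$ is the Hessian, in the variables $|z_j|^2$, of the average of $\int\psi f_{t,\ell}^4\,dt$ over the arguments of
the $z_j$.

On the center subspace we have $f_{t,\ell}=\sum_j\mathrm{Re}(c_jz_j)$. As in Step 1, we can choose $(t,\ell)$ so that all $c_j\ne0$. With
$I_j=|c_jz_j|^2$, the average of $f_{t,\ell}^4$ is
\[
 \tfrac38\sum_{j,l}(2-\delta_{jl})I_jI_l .
\]
The principal minors of order $n$ of $(2-\delta_{jl})$ equal $(-1)^{n-1}(2n-1)$. If $\psi\ge0$ is concentrated near the chosen $t$,
all principal minors of $\beta_1$ are therefore nonzero. The same holds for $\beta+\mu\beta_1$, except for finitely many $\mu$.
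\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
Every compact Lorentzian manifold has a smooth closed timelike curve: apply \cite[Lemma 14.10]{ON} to a time-orientable
finite cover, and round off the corners. The equation $\kappa=0$ has codimension $d\ge2$ in the space of 3-jets, and $\dim M\ge3$. By
transversality, we may take the curve $\gamma$ simple and generic. Let $e(t)$ be its Euler--Lagrange expression. Adding
$-\langle e(t),x\rangle$ makes $\gamma$ critical, and Proposition \ref{p:make} then makes it of twist type. By Lemma \ref{l:pot}, these changes
are arbitrarily $C^2$-small when they are made in thin tubes. Proposition \ref{p:twist} now gives the first assertion.

Suppose that $g$ has a timelike conformal vector field $Y$. The set $\mathcal U$ is invariant under conformal changes, so we may
assume that $g(Y,Y)=-1$. Then $Y$ is a Killing field of $g$ and of the Riemannian metric $g+2Y^\flat\otimes Y^\flat$. As in \cite{FJP}, the
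closure of its flow is a torus of isometries, which contains a circle $\phi$ with timelike generator. By
Proposition \ref{p:orbit}, $g$ is a $C^\infty$-limit of metrics having a critical orbit with a nonzero bounded Jacobi field.
Such an orbit has a multiplier on the unit circle. Propositions \ref{p:make} and \ref{p:twist} complete the proof.
\end{proof}

\section{Conformally flat spacetimes without closed critical curves}\label{s:flat}

\subsection{Flat tori}
The following choice of parameter will also be used in Section \ref{s:open}.

\begin{lemma}\label{l:param}
If $h$ is periodic, nonpositive and not identically zero, there is a parameter $s$, with $d\tau/ds$ periodic of the same period, such that
$h_s=-1/2$.
\end{lemma}

\begin{proof}
The Hill equation $y_{\tau\tau}=-\frac12hy$ has two independent positive Floquet solutions $y_1,y_2$, with reciprocal
multipliers. Normalize their Wronskian to be $\pm1$, and put $\xi=y_1y_2$ in \eqref{repar}.
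\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C}\,(1)]
On a closed critical curve we have $\kappa=da/d\tau\ne0$ and $h=-\frac12|a|^2$, so Lemma \ref{l:param} applies. Equation \eqref{EL}
becomes $\Lambda'''=\Lambda'$. Since $\Lambda$ is bounded, it is constant. Thus $da/d\tau$ is a positive periodic multiple of
a fixed nonzero vector, which contradicts the boundedness of $|a|$.
\end{proof}

\subsection{Deformations of the Einstein universe}
For a critical curve in $\Ein^{1,2}$, define $\mathfrak m\in\mathfrak{so}(2,3)$ by
\begin{gather*}
 \mathfrak mM_0=-M_2,\qquad \mathfrak mM_1=-M_0-kM_3,\qquad \mathfrak mM_2=(h-k^2)M_0-M_4,\\
 \mathfrak mM_3=k'M_0-kM_1,\qquad \mathfrak mM_4=M_1+(h-k^2)M_2+k'M_3 .
\end{gather*}
By \eqref{can} and \eqref{ELflat}, $\mathfrak m$ is constant. It is the momentum of the curve (cf.\ \cite[Section 5]{DMN}), and
its characteristic polynomial is
\begin{equation}\label{char}
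 \lambda\big(\lambda^4+(2h-3k^2)\lambda^2+1-k'^2+2k^2(k^2-h)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:C}\,(2)]
Let $N\in\mathfrak{so}(2,3)$ be nilpotent with $N^4\ne0$. An example is the value of $\mathfrak m$ at $h=k=0$, $k'=1$. Let $Y$ be the
corresponding conformal vector field on $\Ein^{1,2}$, and set
\[
 g_\epsilon(V,V)=g_e\big(V+\epsilon\,dt(V)Y,\ V+\epsilon\,dt(V)Y\big).
\]
For small $|\epsilon|$ this is a Lorentzian metric, and $t$ is strictly monotone on its timelike curves. The map
$\R\times S^2\to\Ein^{1,2}$, $(t,x)\mapsto\exp(\epsilon tN)\cdot(t,x)$, is a local conformal diffeomorphism from the lift of
$g_\epsilon$ to $g_e$.

A closed critical curve of $g_\epsilon$ thus gives a future-directed critical curve in $\Ein^{1,2}$, parametrized by strain, with
\[
 \hat\gamma(s+\ell)=\exp(2\pi n\epsilon N)\,\hat\gamma(s),\qquad \ell>0,\quad n\ge1 .
\]
Its momentum commutes with $\exp(2\pi n\epsilon N)$, and hence with $N$. Since $N$ is a single Jordan block, $\mathfrak m$ is a
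traceless polynomial in $N$, and so it is nilpotent. By \eqref{char} and \eqref{ELflat},
\[
 h=\tfrac32k^2,\qquad k'^2+k^4=1,\qquad k''=-2k^3 .
\]
These equations determine a nonconstant periodic function $k$, up to translation. Thus $\hat\gamma$ is unique up to a shift of $s$ and the
action of the identity component $G$ of $\mathrm O(2,3)$. Let $A\in G$ be its monodromy over the minimal period of $k$. The conjugacy class of $A$ does not
depend on $\epsilon$, and $\exp(2\pi n\epsilon N)$ is conjugate in $G$ to a positive power of $A$.

Suppose that closed critical curves exist for some small $\epsilon>0$ and also for some small $\epsilon<0$. Taking a common power of $A$ and then logarithms,
we find that $N$ is conjugate in $G$ to a negative multiple of itself. The same is then true of $N^3$. But $N^3$ has rank two and
square zero, so it is the bivector of a totally null plane. Such bivectors form two opposite components, distinguished by
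the orientation of their projection on a negative definite plane. The connected group $G$ preserves each component. This is a
contradiction. Replacing $N$ by $-N$ if necessary, we obtain the assertion.
\end{proof}

\section{An open set of metrics without closed critical curves}\label{s:open}

We perturb a conformally flat Hopf manifold that has a noncompact one-parameter family of closed critical curves. The perturbation
makes the total strain monotone along the family. Most of the work goes into showing that any closed critical curve,
however long, would have to follow this family closely.

\subsection{The metrics}
Let $\eta=-dx_0^2+dx_1^2+dx_2^2$ and $x_\pm=x_0\pm x_1$. Let $D$ be the Euler vector field and $B=x_+\partial_+-x_-\partial_-$ the
boost. For $v_0\ge0$, put $G_\varrho=\exp\varrho(D+v_0B)$. Let $S$ be a smooth convex sphere, symmetric about the origin,
that contains the two disks $\{x_0=\pm1,\ x_1^2+x_2^2\le9\}$. For small $v_0$, the map $(\varrho,q)\mapsto G_\varrho q$ identifies $\R\times S$ with
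$\R^3\setminus\{0\}$. The tensors
\[
 g_0=e^{-2\varrho}\eta,\qquad g_1=e^{-2\varrho}x_2^2\,(b_+dx_+^2+b_-dx_-^2),\qquad b_\pm=e^{-2(1\pm v_0)\varrho},
\]
are invariant under the flow $G_\varrho$. They descend to $M=(\R/\Z)\times S$.

Regard $\psi=x_0/\sqrt{x_1^2+x_2^2}$ as a function of $q\in S$. For $v_0=0$, its $g_0$-gradient is timelike on the compact connected subset
$\{|\psi|\le1/2\}$ of $M$. We fix $v_0\in(0,1)$ so small that this remains true. For every metric near $g_0$, a closed
timelike curve then avoids this subset, and so lies over one of the disks $\{x_0=\pm1,\ x_1^2+x_2^2<4\}$.
The map $x\mapsto-x$ preserves $g_0$ and $g_1$, so it is enough to consider the disk with $x_0=1$. There $\varrho$ has timelike gradient, and
$\partial_\pm\varrho>0$.

Let $C_1$ be the derivative at $\eps=0$ of the Cotton tensor of $g_0+\eps g_1$, or equivalently of $\eta+\eps e^{2\varrho}g_1$. The derivative
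of the Schouten tensor of the latter metric restricts to $-b_+dx_+^2-b_-dx_-^2$ on the plane $x_2=0$. On that plane,
$B\wedge D=2x_+x_-\,\partial_+\wedge\partial_-$. Since $\partial_\mp b_\pm<0$, there is $c>0$ such that
\begin{equation}\label{sign}
\begin{split}
 C_1(B,D,B+v_0D)&=2x_+x_-\big((1+v_0)x_+\partial_-b_++(1-v_0)x_-\partial_+b_-\big)\\ &\le-c\,x_+x_-
\end{split}
\end{equation}
whenever $x_2=0$, $x_\pm\ge0$ and $x_0$ is close to $1$.

Part (3) of Theorem \ref{t:C} follows from the next statement.

\begin{prop}\label{p:open}
If $\eps>0$ is small, no metric $g$ with $\|g-g_0-\eps g_1\|_{C^3}<\eps^2$ has a closed critical curve.
\end{prop}

We shall use the roughness of exponential dichotomies \cite[Lecture 4]{Co} in the following form. Suppose that the matrix of a
periodic linear system is uniformly $\eps$-close to a constant matrix $A$. As $\eps\to0$, the real parts of its Floquet exponents tend to
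those of the eigenvalues of $A$. If these eigenvalues are real and distinct, the system has periodic invariant line fields within $O(\eps)$ of the
eigenlines of $A$. Both statements are uniform in the period.

\subsection{Proof of Proposition \ref{p:open}}
Suppose that there are closed critical curves $\gamma$ for a sequence of such metrics with $\eps\to0$. We write $K$ and $c$ for positive constants
that do not depend on the member of the sequence. The Cotton tensor of $g$ is $C=\eps C_1+O(\eps^2)$.

\vskip0.1cm
\noindent{\bf Step 1: the development.}
Write a lift of $\gamma$ as $G_\varrho q(\varrho)$. The curve $q$ is periodic, and its velocity is uniformly bounded. On $\R^{2,3}$, the elements $D$ and $B$
span the diagonal subalgebra in a suitable basis, and $D+v_0B$ has the distinct eigenvalues $0,\pm v_0,\pm1$. The image of this basis under
$G_\varrho$ is a frame of the tractor bundle of $(M,g_0)$. Identify this bundle with that of $g$, by an isometry of the tangent spaces within $O(\eps)$ of
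the identity. Parallel transport along $\gamma$ is then a periodic system with matrix $-(D+v_0B)+O(\eps)$ in $\mathfrak{so}(2,3)$.

The system preserves the scalar product. So two of its five invariant line fields are orthogonal unless the corresponding eigenvalues add up to zero.
It is therefore diagonalized by a periodic change of frame $I+O(\eps)$ in $\mathrm{SO}(2,3)$. This gives
\[
 \hat\gamma=\exp(\alpha_1D+\alpha_2B)\,\hat q,\qquad \frac{d\alpha_1}{d\varrho}=1+O(\eps),\qquad
 \frac{d\alpha_2}{d\varrho}=v_0+O(\eps),
\]
where $\hat q=q+O(\eps)$ is periodic. We transfer $C$ from $\gamma$ to $\hat\gamma$, and then to $\hat q$ by
$\exp(-\alpha_1D-\alpha_2B)$. There its Cartesian components are $\eps C_1(\hat q)+O(\eps^2)$.

The curve $\hat\gamma$ is future-directed and timelike in Minkowski space, and it tends to $0$ in the past. So it lies in the open future cone. With the metric
$\eta/|\eta(x,x)|$, this cone is $(\R\times\mathbb H^2,-dt^2+g_{\mathbb H})$. Here $D=\partial_t$, and $B$ generates the translations along the geodesic
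$\{x_2=0\}$, which we call the axis. Write $\hat\gamma=(t,y)$. Let $r$ be the distance from $y$ to the point of the axis with arclength coordinate $\alpha_2$.
Since $x_0(\hat q)=e^{t-\alpha_1}\cosh r$, we have
\begin{equation}\label{tr}
 |t-\alpha_1+r|\le1 .
\end{equation}
Let $\|\cdot\|$ be the norm of $dt^2+g_{\mathbb H}$. Vectors at $\hat q$ satisfy
\begin{equation}\label{eucl}
 |V|_{\rm eucl}\le K\|V\|,\qquad |V\wedge V'|_{\rm eucl}\le Ke^{-r}\|V\wedge V'\| .
\end{equation}
Indeed, $D$ and the unit radial vector of $\mathbb H^2$ have bounded Euclidean norm, their wedge product has norm $O(e^{-2r})$, and the unit angular
vector has norm $O(e^{-r})$.

\vskip0.1cm
\noindent{\bf Step 2: a Riccati equation.}
We compute the invariants of $\hat\gamma$ in $\R\times\mathbb H^2$, where $P=-\frac12(dt^2+g_{\mathbb H})$. In particular $h<0$. Take the parameter
$s$ of Lemma \ref{l:param}, with $\xi=e^\chi=d\tau/ds$, and from now on write $\kappa$ for $\kappa_s$. Put
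\[
 p=t',\qquad w=-\xi\,\partial_t^\perp,\qquad A=\xi a .
\]
Then $|w|$ is the speed of $y$, and $\xi^2=p^2-|w|^2$. Since $\partial_t$ is parallel, \eqref{repar} gives
\begin{align*}
 p'&=\chi'p+\langle A,w\rangle, & w'&=\chi'w+pA,\\
 2\chi''&=\chi'^2+|A|^2+p^2+|w|^2-1, & A'&=\chi'A+pw+\kappa .
\end{align*}
For $z\in\R$ and $\zeta\in\R^2$, let
$[z,\zeta]=\left(\begin{smallmatrix}z+\zeta_1&\zeta_2\\ \zeta_2&z-\zeta_1\end{smallmatrix}\right)$.
Rotations of the normal frame act on these matrices by conjugation. The equations above say that both matrices
$Z_\pm=[\chi'\pm p,A\pm w]$ solve
\begin{equation}\label{riccati}
 2Z'=Z^2-R,\qquad R=[1,-2\kappa].
\end{equation}
Let $Z=[z,\zeta]$ be either of them. The periodic function $z$ satisfies $2z'\ge z^2-1$, so $|z|\le1$. Hence $\xi\le p\le1$.

\vskip0.1cm
\noindent{\bf Step 3: $\kappa$ varies slowly.}
The unit tangent $U$ and the unit normals $V$ of an adapted metric satisfy $\|U\|,\|V\|\le\sqrt2\,p$ and $\|V\wedge U\|\le\sqrt2\,\xi p$.
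By \eqref{EL} and \eqref{eucl},
\[
 \Lambda'''-\Lambda'=H,\qquad |H|\le K\eps\,\xi e^{-r}|\Lambda| .
\]
Since $\Lambda'$ is bounded, $\Lambda'=-\frac12e^{-|\cdot|}*H$. Fix $s_0$, and let $s_1$ maximize $e^{-|s-s_0|/2}|\Lambda(s)|$. Then
$|\Lambda(s)|\le e^{|s-s_1|/2}|\Lambda(s_1)|$ for all $s$, and so $|\Lambda'(s_1)|\le K\eps|\Lambda(s_1)|$. For small $\eps$ this forces $s_1=s_0$.
As $s_0$ is arbitrary, we obtain
\begin{equation}\label{slow}
 |\kappa'|\le K\eps\,|\kappa|\,\big(e^{-|\cdot|/2}*(\xi e^{-r})\big)\le 4K\eps|\kappa| .
\end{equation}
Put $e=\kappa/|\kappa|$ and $\mu=z+\langle\zeta,e\rangle$. By \eqref{riccati}, $2\mu'\ge\mu^2+2|\kappa|-1-|e'|^2$. The function $\mu$ does not blow up, so
\eqref{slow} implies that $|\kappa|\le\frac12+o(1)$. At a maximum point of the eigenvalue $z+|\zeta|$, equation \eqref{riccati} gives
$(z+|\zeta|)^2\le1+2|\kappa|$. Hence $Z_+$ and $Z_-$ are uniformly bounded.

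\vskip0.1cm
\noindent{\bf Step 4: the limit of $|\kappa|$.}
Fix $v\in(0,1)$ and put $\kappa_v=v/(1+v^2)$. Let $J$ be an interval on which $\big||\kappa|-\kappa_v\big|\le\delta$. In a normal frame that rotates with
$\kappa$, equation \eqref{riccati} reads
\[
 2Z'=Z^2-R_v+O(\delta+\eps),\qquad R_v=\mathrm{diag}(1+2\kappa_v,1-2\kappa_v).
\]
Without the error term, this is the gradient flow of $\Phi=\tr(Z^3/6-R_vZ/2)$. Its equilibria are the four square roots of $R_v$. Given a small
$\delta_1>0$, choose $\delta_2\ll\delta_1$, and then $\delta,\eps\ll\delta_2$. Outside the $\delta_2$-balls about the equilibria, $\Phi$ increases at a definite rate. Each passage
from such a ball to the boundary of the concentric $\delta_1$-ball raises $\Phi$ by a fixed amount, more than twice its oscillation on any $\delta_2$-ball. Since $\Phi$ is bounded along $Z_\pm$,
we obtain the following.

\begin{quote}
$(*)$ Apart from a set of bounded measure, $J$ is the union of a bounded number of intervals, on each of which $Z_+$ and $Z_-$ stay within $\delta_1$ of
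equilibria $Z_+^0$ and $Z_-^0$. The bounds do not depend on $J$ or $\eps$.
\end{quote}

We claim that, if $v\ne v_0$ and $\delta_1$ is small, then
\begin{equation}\label{scatter}
 \int_J\xi e^{-r}\,ds\le K .
\end{equation}
It is enough to consider one of the intervals in $(*)$. We have $4\chi'=\tr(Z_++Z_-)$. If $\tr(Z_+^0+Z_-^0)\ne0$, then $\xi\le1$ is monotone at a definite exponential rate, and
the claim follows.

Otherwise $Z_-^0=-Z_+^0$. Since $Z_+-Z_-=2[p,w]$ is positive definite, it follows that $Z^0_\pm=\pm\sqrt{R_v}$. Then $A=O(\delta_1)$, $|w|/p=v+O(\delta_1)$, and
$p,\xi\ge c$. So $y$ has geodesic curvature $k_g=O(\delta_1)$. In $\mathbb H^2$, the angle $\vartheta$ between a curve and the geodesic from its initial point obeys
$\dot\vartheta=k_g-\coth(\mathrm{dist})\sin\vartheta$ with respect to arclength. Hence $|\sin\vartheta|\le\max|k_g|$, and for two points $s_1,s_2$ of the interval
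\[
 \mathrm{dist}(y(s_1),y(s_2))=(v+O(\delta_1))\,|t(s_1)-t(s_2)| .
\]
On the other hand, the definition of $r$ and \eqref{tr} give
\[
 \mathrm{dist}(y(s_1),y(s_2))=(v_0+O(\eps))\,|t(s_1)-t(s_2)|+O\big(1+r(s_1)+r(s_2)\big).
\]
Therefore $|s_1-s_2|\le K(1+r(s_1)+r(s_2))$. The part of the interval where $r\le n$ thus has measure $O(n+1)$, which proves \eqref{scatter}.

By \eqref{slow} and \eqref{scatter}, $|\kappa|$ varies by $O(\eps)$ on $J$. So it cannot traverse $[\kappa_v-\delta,\kappa_v+\delta]$ when $\eps$ is small. The numbers
$\kappa_v$ with $v\ne v_0$ are dense in $[0,\frac12]$. After passing to a subsequence, $|\kappa|$ therefore converges uniformly to a constant $\kappa_v$, with $v\in[0,1]$.

In the rotating frame, the matrix of the periodic system \eqref{frenet} now converges uniformly to a constant matrix with characteristic polynomial
$\lambda(\lambda^4-\lambda^2+\kappa_v^2)$. Its two largest roots are $1/\sqrt{1+v^2}$ and $v/\sqrt{1+v^2}$. By Step 1, the ratio of the second Floquet exponent of the system to the first
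is $v_0+O(\eps)$. Hence $v=v_0$.

\vskip0.1cm
\noindent{\bf Step 5: the curve follows the axis.}
Apply $(*)$ with $v=v_0$, $J=\R$, and a small fixed $\delta_1$. One of the intervals contains a full period, and $\chi'$ has mean zero. So
$\Xi_\pm=Z_\pm\mp\sqrt R$ is $O(\delta_1)$ everywhere. It satisfies
\[
 2\Xi_\pm'=\pm(\sqrt R\,\Xi_\pm+\Xi_\pm\sqrt R)+\Xi_\pm^2\mp2(\sqrt R)' .
\]
Multiply by $\Xi_\pm$, take the trace and integrate over a period. With $L^2$ norms taken over a period, \eqref{slow} and Young's inequality give
\[
 \|\Xi_\pm\|_2\le K\|\kappa'\|_2\le K\eps\|e^{-r}\|_2 .
\]
Call a quantity \emph{negligible} if it is uniformly $O(\delta_1)$ and its $L^2$ norm is $O(\eps\|e^{-r}\|_2)$. We have shown that $A$ and
$[p,w]-\sqrt R$ are negligible. Hence so are the geodesic curvature $k_g$ of $y$ and the vector $\kappa+pw$.

Let $u$ be the hyperbolic sine of the signed distance from $y$ to the axis. It is periodic, and with respect to the arclength of $y$ it satisfies
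$|\ddot u-u|\le|k_g|\sqrt{1+u^2}$. The maximum principle gives $u=O(\delta_1)$, and then $\dot u=O(\delta_1)$. Multiplying $\ddot u-u$ by $u$ and integrating shows
that $u$ and $\dot u$ are negligible. Also, $y$ moves in the direction of $B$, because $\alpha_2$ increases.

\vskip0.1cm
\noindent{\bf Step 6: conclusion.}
Let $\hat q_0$ be the point obtained from $\hat q$ by projecting its $\mathbb H^2$-component onto the axis. Put $\nu=|w|/p=v_0+O(\delta_1)$, and consider the vectors
\[
 U_0=D+\nu B,\qquad \Lambda_0=-(B+\nu D)\qquad\text{at }\hat q_0 .
\]
By Step 5, the vectors $U$ and $\Lambda$, transferred to $\hat q$, are positive multiples of the images of $U_0$ and $\Lambda_0$ under a Lorentz transformation. In an orthonormal
basis at $\hat q_0$ containing $D$ and $B$, this transformation is $I+O(\theta)$, with $\theta\ge0$ negligible. The multiples are bounded above and below.

At $\hat q_0$ the product $x_+x_-$ is comparable to $e^{-2r}$, by \eqref{tr}. Moreover $\Lambda_0\wedge U_0=-(1-\nu^2)B\wedge D$ has Euclidean norm $O(e^{-2r})$. The Cartesian
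components of $C$ are $\eps(C_1(\hat q_0)+O(\delta_1))$. So \eqref{sign} gives $C(\Lambda_0,U_0,\Lambda_0)\le-c\eps e^{-2r}$ if $\delta_1$ is small. By \eqref{eucl}, which also holds at $\hat q_0$,
\[
 C(\Lambda,U,\Lambda)\le-c\,\eps e^{-2r}+K\eps\,\theta e^{-r}.
\]
Integrating over a period, we find for small $\eps$
\[
 \oint C(\Lambda,U,\Lambda)\,ds\le(-c\,\eps+K\eps^2)\|e^{-r}\|_2^2<0 .
\]
But by \eqref{EL} the integrand equals $\langle\Lambda'''-\Lambda',\Lambda\rangle$, which is the derivative of the periodic function
$\langle\Lambda'',\Lambda\rangle-\frac12|\Lambda'|^2-\frac12|\Lambda|^2$. This contradiction proves Proposition \ref{p:open}, and completes the proof of Theorem \ref{t:C}. \qed

\end{document}
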